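\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cc}{\mathsf{c}}

\begin{document}

\title{Closed orbits as the obstruction to global stability in contact Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prigogine asked whether the local stability of a thermodynamic equilibrium extends far from equilibrium. We study the contact formulation of this question for Tonelli Hamiltonians, with no monotonicity assumption. If an attracting Legendrian graph is not reached from some Legendrian graph above it, we show that the flow has a rest point or a periodic orbit along which phase volume is not contracted. The absence of such orbits also turns local into global convergence for the Hamilton--Jacobi equation. The main tool is a Lyusternik--Fet theorem for contact flows. We also answer a question of Jin, Yan and Zhao on the contact M\"obius model.
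\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\geq1$. The phase space is $\Sigma=T^*M\times\R$, with coordinates $\sigma=(q,p,u)$ and contact form $\alpha=du-p\,dq$. A smooth function $v$ on $M$ defines the Legendrian graph $\Lambda_v=\{(q,dv(q),v(q)):q\in M\}$. We call a closed Legendrian submanifold \emph{standard} if it is Legendrian isotopic to the zero section. Every Legendrian graph is standard.

\subsection{Contact Hamiltonian systems and relaxation}

A function $H\in C^\infty(\Sigma)$ generates the vector field
\begin{equation}\label{ch}
X_H:\qquad \dot q=H_p,\qquad \dot p=-H_q-H_u\,p,\qquad \dot u=p\cdot H_p-H,
\end{equation}
with flow $\varphi_H^t$. It satisfies
\begin{equation}\label{conf}
\alpha(X_H)=-H,\qquad \mathcal L_{X_H}\alpha=-H_u\,\alpha,\qquad \dot H=-H_uH .
\end{equation}
In particular the volume $\alpha\wedge(d\alpha)^n$ is contracted at the rate $(n+1)H_u$. In the thermodynamic interpretation \cite{EP}, the equilibrium states form a Legendrian submanifold of $\{H=0\}$, and the flow describes the return to equilibrium.

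\begin{definition}
A \emph{system} $(H,\Lambda_-)$ consists of a Hamiltonian with complete flow and a Legendrian graph $\Lambda_-=\Lambda_{u_-}$ on which it vanishes. A point \emph{relaxes} if its $\omega$-limit set is a nonempty subset of $\Lambda_-$.
\end{definition}

We use three hypotheses. The first two come from \cite{JYZ}. The third is the standing assumption of the variational theory in \cite{WWY1,WWY2}.
\begin{itemize}
\item[\textbf{(H1)}] Every point of some neighborhood $\mathcal O_-$ of $\Lambda_-$ relaxes.
\item[\textbf{(H2)}] $H_{pp}$ is positive definite, and $H$ is superlinear in $p$ for each $(q,u)$.
\item[\textbf{(H3)}] $|H_u|\leq\kappa$ for some constant $\kappa>0$.
\end{itemize}
We say that (H1) holds \emph{uniformly} if $\operatorname{dist}(\varphi^t_H\sigma,\Lambda_-)\to0$ uniformly for $\sigma\in\mathcal O_-$.

\subsection{Prigogine's question and earlier answers}

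Prigogine \cite{P} asked whether the local stability of equilibrium can be extrapolated to distant states. Entov and Polterovich turned this into a problem of contact dynamics.

\begin{question}[\cite{EP}]\label{Q}
Does a given set of initial states, such as a Legendrian submanifold $\Lambda_0$, contain a point that relaxes?
\end{question}

They obtain such points when $\Lambda_0$ is interlinked with $\Lambda_-$, under sign conditions on $H$ and $H_u$. Jin, Yan and Zhao \cite{JYZ} obtain them under (H2), when $\Lambda_0$ is a graph and $u_-$ admits a suitable deformation through strict subsolutions or supersolutions; see \cite{JYZ2} for further constructions of asymptotic orbits. Their method rests on the large time behavior of
\begin{equation}\label{HJe}\tag{HJe}
\partial_tU+H(q,\partial_qU,U)=0,\qquad U(\cdot,0)=u_0,
\end{equation}
whose viscosity solution we write as $T_tu_0$, and on the stationary equation
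\begin{equation}\label{HJs}\tag{HJs}
H(q,du,u)=0.
\end{equation}
When \eqref{HJs} is solvable, $T_tu_0$ is known to converge if $H_u\geq0$ everywhere \cite{SWY}, or if $H_u>0$ on the whole set $\{H=0\}$ \cite{XYZ}. Criteria for Lyapunov stability without monotonicity are given in \cite{RWY,NY}.

These results give sufficient conditions for stability. Our aim is to find what the flow must contain when a locally stable equilibrium is not globally stable.

\subsection{Main results}

\begin{definition}
A \emph{closed orbit} of period $T>0$ is a solution of \eqref{ch} with $\sigma(T)=\sigma(0)$. The period need not be minimal, and a rest point is a closed orbit of every period. A closed orbit is \emph{dissipative} if $\int_0^TH_u(\sigma(t))\,dt>0$, and \emph{neutral} if this integral vanishes.
\end{definition}

Thus a closed orbit is dissipative when phase volume is contracted along it. By \eqref{conf}, every closed orbit outside $\{H=0\}$ is neutral.

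\begin{theorem}\label{main1}
Let $(H,\Lambda_-)$ be a system satisfying \textup{(H1)--(H3)}. Then at least one of the following holds:
\begin{enumerate}[(a)]
\item every standard Legendrian $\Lambda_0\subset\{u\geq u_-(q)\}$ contains a point that relaxes;
\item the region $\{u\geq u_-(q)\}$ contains a closed orbit that is not dissipative.
\end{enumerate}
\end{theorem}

So the monotonicity condition $H_u>0$ has to be checked only on average, and only along closed orbits. Read in the other direction, the theorem produces closed orbits, although a system satisfying (H1)--(H3) may have none at all (Example \ref{ex1}).

The same obstruction governs the Hamilton--Jacobi equation. Here neither smoothness of $u_-$ nor completeness of the flow is needed. We call a viscosity solution $u_-$ of \eqref{HJs} \emph{locally attracting} if $T_tv\to u_-$ uniformly for all $v$ that are $C^0$-close to $u_-$. For data below $u_-$ we must exclude escape to $-\infty$, and we use the hypothesis
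\begin{itemize}
\item[\textbf{(H4)}] every continuous function lies above a smooth function $g$ with $H|_{\Lambda_g}<0$.
\end{itemize}
It holds, for instance, if $H(q,0,u)<0$ for all sufficiently negative $u$.

\begin{theorem}\label{main2}
Let $H$ satisfy \textup{(H2)} and \textup{(H3)}.
\begin{enumerate}[(1)]
\item Let $u_-$ be a locally attracting solution, and suppose that every closed orbit in $\{u\geq u_-(q)\}$ is dissipative. Then $T_tu_0\to u_-$ uniformly for every continuous $u_0\geq u_-$.
\item Suppose in addition that \textup{(H4)} holds and that, for some sequence $c_k\downarrow0$, every closed orbit of $H+c_k$ in $\{u\leq u_-(q)\}$ is dissipative. Then $T_tu_0\to u_-$ uniformly for every continuous $u_0$.
\item Suppose, instead of these assumptions, that $H(q,0,u)\to\pm\infty$ as $u\to\pm\infty$, uniformly in $q$. Then for all but countably many $c\in\R$, either $H+c$ has a closed orbit that is not dissipative, or its stationary equation has exactly one solution, which attracts all continuous initial data.
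\end{enumerate}
\end{theorem}

By (1), two distinct locally attracting solutions always force a closed orbit. From (2) we obtain an answer to Question \ref{Q} for all standard Legendrians, interlinked or not.

\begin{corollary}\label{all}
Let $(H,\Lambda_-)$ be a system satisfying \textup{(H1)} uniformly and \textup{(H2)--(H4)}. Suppose that all closed orbits of $H$, and of $H+c_k$ for some sequence $c_k\downarrow0$, are dissipative. Then every standard Legendrian $\Lambda_0$ contains a point that relaxes, and $\operatorname{dist}(\sigma,\varphi_H^t\Lambda_0)\to0$ for every $\sigma\in\Lambda_-$.
\end{corollary}

In the basic thermodynamic models the equilibrium states are at rest. A failure of global stability then forces much more recurrence.

\begin{theorem}\label{main3}
In Theorem \ref{main1}, assume that $X_H=0$ and $H_u>0$ on $\Lambda_-$, and that (a) fails. Then:
\begin{enumerate}[(1)]
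\item there is a neutral closed orbit;
\item there is $A>0$ such that every noncontractible loop in $M$ of length $l$ is freely homotopic to the projection of a neutral periodic orbit of period at most $Al$;
\item if $\pi_1(M)$ has exponential growth, the flow has a compact invariant set of positive topological entropy.
\end{enumerate}
\end{theorem}

Hypothesis (H4) fails in the M\"obius model $p^2+u^2-1$ on $J^1\Sp^1$. There the constant graphs below $u=-1$ do not relax, while every nonconstant one contains relaxing points. Jin, Yan and Zhao \cite[Question 5.3]{JYZ} asked for an abstract mechanism behind this. The next theorem gives one. It needs neither convexity nor completeness.

\begin{theorem}\label{main4}
Let $H\in C^\infty(\Sigma)$ and $b\in\R$. Assume that $H_u<0$ on $\{u\leq b\}$, that $H\to+\infty$ as $u\to-\infty$, and that $H(q,p,b)/|p|\to+\infty$ as $|p|\to\infty$, uniformly in $q$. Let $K$ be the set of points whose forward orbit stays in $\{u<b\}$ as long as it is defined.
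\begin{enumerate}[(1)]
\item The set $K$ lies in $\{H\geq0\}$ and has Lebesgue measure zero.
\item If $M=\Sp^1$, then of any two closed connected Legendrian curves in $K\cap\{H>0\}$, one is the image of the other under the flow.
\end{enumerate}
\end{theorem}

Hence, if the points of $\{u=b\}$ relax, so does almost every point below this level. On the circle, the closed Legendrian curves in $\{H>0,\,u<b\}$ without relaxing points then form at most a one-parameter family.

\begin{remark}
Theorems \ref{main1}, \ref{main2} and \ref{main3} follow from Theorem \ref{closed}, which is proved by shortening the period of closed curves satisfying $\dot u>L(q,\dot q,u)$. Its model is the theorem of Lyusternik and Fet \cite{LF}. Time-optimal curves of this kind are the geodesics of wind Finslerian structures \cite{CJS}, and closed geodesics of Kropina metrics are studied in \cite{CGMS}. Neutral closed orbits are discriminant points in the sense of Givental \cite{G}. The new difficulty is that our curves cannot move in all directions, so the topology of $M$ need not supply a minimax class. Lemma \ref{contr} overcomes this.
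\end{remark}

\subsection{Organization of the paper}

Section 2 collects the variational tools. Section 3 constructs closed orbits between two subsolutions. Section 4 proves Theorems \ref{main1}, \ref{main2}, \ref{main3} and Corollary \ref{all}. Section 5 tests the hypotheses on examples and proves Theorem \ref{main4}.

\section{Variational tools}

In Sections 2--4 we assume (H2) and (H3).

\subsection{The solution semigroup and its subsolutions}

Let $L(q,v,u)=\sup_p\{p\cdot v-H(q,p,u)\}$, so that $|L_u|\leq\kappa$. For a Lipschitz curve $\gamma:[0,t]\to M$ and $a\in\R$, let $u_{\gamma,a}$ solve
\begin{equation}\label{ode}
\dot u=L(\gamma,\dot\gamma,u),\qquad u(0)=a.
\end{equation}
It is continuous and strictly increasing in $a$. The components $(q,u)$ of every orbit of \eqref{ch} satisfy \eqref{ode}. For a bounded function $g$ on $M$, set
\begin{equation}\label{herg}
T_tg(q)=\inf\{u_{\gamma,g(\gamma(0))}(t):\gamma(t)=q\}.
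\end{equation}

\begin{proposition}[\cite{WWY1,WWY2,CCJWY}]
For continuous $g$, the infimum in \eqref{herg} is attained on the projection of an orbit of \eqref{ch}. The function $T_tg$ is the viscosity solution of \eqref{HJe} with initial datum $g$, and the comparison principle holds. The maps $T_t$ form a semigroup of continuous operators on $C(M)$ that preserve the relations $\leq$ and $<$. Their common fixed points are the solutions of \eqref{HJs}. The map $T_1$ sends bounded sets to equi-Lipschitz sets.
\end{proposition}

A bounded function $w$ is a \emph{subsolution} if $w\leq T_tw$ for all $t\geq0$. In other words, a solution of \eqref{ode} that starts on or above the graph of $w$ stays on or above it. Testing on short geodesics shows that $w$ is then Lipschitz, with $H(q,dw,w)\leq0$ almost everywhere. By the usual mollification argument \cite{F}, this in turn gives
\begin{equation}\label{dom}
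\frac{d}{dt}w(\gamma)\leq L(\gamma,\dot\gamma,w(\gamma))\quad\text{a.e.}
\end{equation}
along every absolutely continuous curve. Since \eqref{dom} implies $w\leq T_tw$, the three descriptions are equivalent.

We record two consequences of \eqref{herg}, for continuous $g$. First, for any $t_1\geq0$,
\begin{equation}\label{inf}
\inf_{t\geq t_1}T_tg\quad\text{is a subsolution whenever it is bounded below.}
\end{equation}
Second, the semigroup $T_t^c$ of $H+c$, whose Lagrangian is $L-c$, satisfies
\begin{equation}\label{shift}
T_tg-cte^{\kappa t}\leq T^c_tg<T_tg\qquad(c,t>0).
\end{equation}

\subsection{Admissible loops}

Let $\Sp^1=\R/\mathbb Z$.

\begin{definition}
A \emph{loop} is a $C^1$ map $(\gamma,u):\Sp^1\to M\times\R$ together with a \emph{period} $T>0$. Its \emph{slack} is the function
\[
r=u'/T-L(\gamma,\gamma'/T,u).
\]
The loop is \emph{admissible} if $r>0$ everywhere.
\end{definition}

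Put $\ell(q,u)=L(q,0,u)=-\min_pH(q,p,u)$. The constant loop at $z\in M\times\R$ is admissible exactly when $\ell(z)<0$, whatever its period.

\begin{lemma}\label{barrier}
Let $w$ be a subsolution. An absolutely continuous closed curve with slack $r\geq\delta>0$ almost everywhere satisfies $|u-w(\gamma)|\geq\delta/\kappa$ everywhere.
\end{lemma}

\begin{proof}
In the time $t=Ts$, the periodic function $f=u-w(\gamma)$ satisfies $\dot f\geq\delta-\kappa|f|$ by \eqref{dom}. If $|f(t_0)|<\delta/\kappa$, then $f(t)>f(t_0)$ for all $t>t_0$, which contradicts periodicity.
\end{proof}

Given two subsolutions $w_1,w_2$, not necessarily ordered, we write
\[
\Omega=\{(q,u):w_1(q)<u<w_2(q)\}.
\]
By Lemma \ref{barrier}, an admissible loop that meets $\Omega$ lies in $\Omega$, and it stays there under any deformation through admissible loops.

\begin{lemma}\label{chain}
Let $g\in C(M)$ and $\eta>0$, and let $B\subset\{w_1<g<w_2\}\subset M$ be nonempty. Write $q\rightsquigarrow q'$ if some Lipschitz curve $\gamma:[0,t]\to M$ from $q$ to $q'$ has $u_{\gamma,g(q)}(t)\leq g(q')-\eta$. Suppose that every point of $B$ has a successor in $B$, or that every point of $B$ has a predecessor in $B$. Then $\Omega$ contains an admissible loop.
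\end{lemma}

\begin{proof}
The relation is transitive, and $B$ contains an infinite chain. Since $M$ is compact, there are $q\rightsquigarrow q'$ in $B$ at arbitrarily small distance. Append the short unit speed geodesic from $q'$ to $q$. This gives a closed curve $\gamma$ of some duration $T$ with $u_{\gamma,a}(T)<a$ and $(\gamma(0),a)\in\Omega$, where $a=g(q)$. Both conditions survive a smoothing of $\gamma$. For a suitable constant $c>0$, the solution of $\dot u=L(\gamma,\dot\gamma,u)+c$ starting at $a$ returns to $a$ at time $T$. It defines a loop with slack $c$.
\end{proof}

\subsection{Following a standard Legendrian}

The next lemma is a version of the classical graph selector argument.

\begin{lemma}\label{gf}
Assume that the flow is complete. Let $\Lambda_0\subset\{u\leq b\}$ be a standard Legendrian, with $b$ constant. For every $f\in C^\infty(M)$ and $t\geq0$, there is a point $(q,df(q),u)\in\varphi^t_H\Lambda_0$ with
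\[
u-f(q)\leq\min_M(T_tb-f).
\]
\end{lemma}

\begin{proof}
By Chekanov's theorem \cite{Ch}, the Legendrians $\varphi_H^\tau\Lambda_0$, $0\leq\tau\leq t$, admit a smooth family of generating functions $S_\tau(q,\xi)$ quadratic at infinity. Differentiating $u=S_\tau$ along an orbit gives $\partial_\tau S=-H(q,\partial_qS,S)$ wherever $\partial_\xi S=0$.

Let $s(q,\tau)$ be the minimax critical value of $S_\tau(q,\cdot)$. The minimax critical value of $S_t-f$ associated with the class of a point is at most $\min_q(s(q,t)-f(q))$; see \cite{V}. It therefore suffices to prove $s(\cdot,t)\leq T_tb$.

Let $\gamma$ be a smooth curve, and put $F_\tau=S_\tau(\gamma(\tau),\cdot)$ and $m(\tau)=s(\gamma(\tau),\tau)$. At a critical point of $F_\tau$ with value $m(\tau)$ we have, with $p=\partial_qS$,
\[
\partial_\tau F=p\cdot\dot\gamma-H(\gamma,p,m)\leq L(\gamma,\dot\gamma,m).
\]
Given $\eta>0$, it follows that $\partial_\tau F-A|\nabla F|^2<L(\gamma,\dot\gamma,m)+\eta$ near this level, for large $A$. Transporting sublevel sets along $-A\nabla F$ shows that the Lipschitz function $m$ satisfies $\dot m\leq L(\gamma,\dot\gamma,m)$ almost everywhere. Since $m(0)\leq b$, we get $m(t)\leq u_{\gamma,b}(t)$. Now take for $\gamma$ a minimizer in \eqref{herg}.
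\end{proof}

\section{Construction of closed orbits between two subsolutions}

Fix subsolutions $w_1,w_2$ and the corresponding set $\Omega$. Let $\cX$ be the space of admissible loops in $\Omega$, with the $C^1$ topology, and let
\[
\cR=\{z\in\Omega:\ell(z)<0\}.
\]
An orbit lies \emph{over} a subset of $M\times\R$ if its components $(q,u)$ stay in that subset.

\begin{theorem}\label{closed}
Suppose that $\Omega$ contains an admissible loop, of period $T$.
\begin{enumerate}[(1)]
\item If its projection to $M$ is noncontractible, there is a neutral periodic orbit over $\overline\Omega$ in the same free homotopy class, of period at most $T$.
\item If there is no neutral closed orbit over $\overline\Omega$, then $\cR$ is nonempty and its components are contractible. Moreover, over the boundary of each component there is a rest point with $H_u<0$.
\end{enumerate}
In particular, some closed orbit over $\overline\Omega$ is not dissipative.
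\end{theorem}

\subsection{Reduction to quadratic growth}

Choose $R_0>\max(\|w_1\|_\infty,\|w_2\|_\infty)$.

\begin{lemma}\label{apriori}
There is $R_2$ with the following property. Let $\tilde H$ satisfy \textup{(H2)} and \textup{(H3)} with the same $\kappa$, and agree with $H$ on $\{|p|\leq R_2,\,|u|\leq R_0\}$. For $0\leq c\leq1$, every orbit segment of $\tilde H-c$ of duration at least $1$ in $\{|u|\leq R_0\}$ satisfies $|p|<R_2$.
\end{lemma}

\begin{proof}
Choose $R_1$ so that $p\cdot H_p-H>2R_0$ for $|p|=R_1$, $|u|\leq R_0$. Let $A$ bound $|H|+1$ for $|p|\leq R_1$, $|u|\leq R_0$. Choose $R_2>R_1$ so that $H>Ae^\kappa+1$ for $|p|=R_2$, $|u|\leq R_0$.

Every unit time interval contains an instant with $\dot u\leq2R_0$. The function $p\cdot\tilde H_p-\tilde H$ increases along rays from $p=0$, so at that instant $|p|<R_1$ and $|\tilde H-c|\leq A$. By \eqref{conf}, $|\tilde H-c|\leq Ae^\kappa$ on the whole interval. Hence $|p|$ cannot reach $R_2$.
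\end{proof}

For large $R>R_2$, set
\[
\tilde H=\chi(|p|)\,H(q,p,j(u))+\mu\,\theta(|p|^2).
\]
Here $\chi$ is a cut-off function equal to $1$ on $[0,R+1]$ and to $0$ on $[R+2,\infty)$. The function $j$ is the identity on $[-R_0,R_0]$, and $j'$ has compact support and values in $[0,1]$. The function $\theta$ is convex, vanishes exactly on $[0,R^2]$, and is affine near infinity.

For large $\mu$, the Hamiltonian $\tilde H$ satisfies (H2) and (H3). By Lemma \ref{apriori}, it has the same closed orbits over $\overline\Omega$ as $H$. For large $R$, the $w_i$ remain subsolutions, the given loop remains admissible, and $\ell$ is unchanged near $\overline\Omega$. After rescaling the metric, we may therefore assume for the rest of this section:
\begin{itemize}
\item[\textbf{(Q)}] $L=\frac12|v|^2+B(q,v,u)$, where $B$ is constant for large $|v|$ and $B_u=0$ for large $|u|$.
\end{itemize}
Then $B$ and its derivatives are bounded, and $L_{vv}$ is uniformly positive definite.

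\subsection{Shortening the period}

Embed $M$ isometrically in some $\R^d$. For $\gamma\in W^{1,2}(\Sp^1,M)$, $a\in\R$ and $T>0$, consider
\begin{equation}\label{closing}
u'=T\big(L(\gamma,\gamma'/T,u)+c\big),\qquad u(0)=a.
\end{equation}
The derivative of $u(1)$ with respect to $c$ lies between $Te^{-\kappa T}$ and $Te^{\kappa T}$. Hence exactly one constant $c=\cc(\gamma,a,T)$ gives $u(1)=a$. Integrating \eqref{closing} yields
\begin{equation}\label{mean}
\cc=-\int_0^1L(\gamma,\gamma'/T,u)\,ds.
\end{equation}
By (Q), there is thus a constant $A_0$ such that
\begin{equation}\label{energy}
\cc\geq0\quad\Longrightarrow\quad\|\gamma'\|_{L^2}\leq A_0T.
\end{equation}

Also by (Q), the right side of \eqref{closing} is a $C^1$ function of $(\gamma,u,T,c)\in W^{1,2}\times C^0\times\R_+\times\R$ with values in $L^1$. The implicit function theorem shows that $\cc$ is $C^1$. Put $e(s)=\exp\big(T\int_s^1L_u\big)$ and $v=\gamma'/T$. Variation of constants gives
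\begin{equation}\label{dc}
\begin{split}
-\Big(T\int_0^1e\Big)\,d\cc(\xi,\hat a,\hat T)={}&\int_0^1e\,(TL_q\cdot\xi+L_v\cdot\nabla_s\xi)\,ds+(e(0)-1)\,\hat a\\
&+\hat T\int_0^1e\,(L+\cc-L_v\cdot v)\,ds,
\end{split}
\end{equation}
where $L_q$ is the horizontal derivative. Write $x=(\gamma,a)$, and let $d_x\cc$ be the differential at fixed $T$.

\begin{lemma}\label{PS}
\begin{enumerate}[(1)]
\item If $d_x\cc=0$ and $\cc=\delta$, then $(\gamma,L_v,u)$ is a neutral closed orbit of $H-\delta$ of period $T$.
\item Let $(\gamma_j,a_j,T_j)$ satisfy $\cc=\delta>0$ and $\|d_x\cc\|\to0$, with $(a_j,T_j)$ in a compact subset of $\R\times\R_+$. Then a subsequence converges.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient of $\hat a$ gives $e(0)=1=e(1)$, so $\int H_u=-\int L_u=0$. The first integral in \eqref{dc} shows that $eL_v$ is absolutely continuous and periodic, with $\nabla_s(eL_v)=TeL_q$. Hence $p=L_v$ is periodic, and in the time $t=Ts$ it satisfies $\nabla_tp=L_q+L_up$. Together with \eqref{closing}, this is \eqref{ch} for $H-\delta$.

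(2) We follow the classical argument of \cite{Be}. By \eqref{energy}, after passing to a subsequence, $(a_j,T_j)$ converges and $\gamma_j\to\gamma$ uniformly and weakly in $W^{1,2}$. The $u_j$ are bounded in $W^{1,1}$, so we may assume that they converge almost everywhere. The $e_j$ are equi-Lipschitz and bounded between positive constants, so we may assume that they converge uniformly.

Let $\Pi_j(s)$ be the orthogonal projection onto $T_{\gamma_j(s)}M$. The fields $\xi_j=\Pi_j(\gamma_j-\gamma)$ are bounded in $W^{1,2}$ and tend to $0$ uniformly. Moreover $\nabla_s\xi_j=\gamma_j'-\Pi_j\gamma'+o(1)$ in $L^2$. Testing \eqref{dc} on $\xi_j$ gives
\[
\int_0^1e_j\,L_v(\gamma_j,\gamma_j'/T_j,u_j)\cdot(\gamma_j'-\Pi_j\gamma')\,ds\to0.
\]
The same limit holds with $\Pi_j\gamma'/T_j$ as the second argument of $L_v$. Indeed, the first factor then converges in $L^2$ by dominated convergence, and the second tends weakly to $0$. Subtracting the two limits and using uniform convexity gives $\|\gamma_j'-\Pi_j\gamma'\|_{L^2}\to0$. Thus $\gamma_j\to\gamma$ in $W^{1,2}$.
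\end{proof}

\begin{lemma}\label{compress}
Let $Y$ be a closed ball, possibly a point. Let $F:Y\to\cX$ be a continuous family of loops with periods at most $T_1$, such that $F(y)$ is a constant loop for $y\in\partial Y$. Suppose that no neutral closed orbit over $\overline\Omega$ of period at most $T_1$ lies in the free homotopy class of these loops. Then $F$ is homotopic in $\cX$ to a family of constant loops, by a homotopy that changes only the periods over $\partial Y$.
\end{lemma}

\begin{proof}
\textbf{Step 1: constant slack.} Let a loop have slack $r$, and put $a=u(0)$. For $\lambda\in[0,1]$, there is a unique $c_\lambda$ for which the solution of
\[
u'=T\big(L(\gamma,\gamma'/T,u)+(1-\lambda)r+c_\lambda\big),\qquad u(0)=a,
\]
closes up. We have $c_0=0$, and comparison with the original loop gives $c_\lambda\geq\lambda\min r$. This is therefore a deformation through admissible loops, and it fixes constant loops. After it, $F$ is described by a map into the open set
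\[
\mathcal P=\{(\gamma,a,T)\in W^{1,2}\times\R\times\R_+:\ \cc>0,\ (\gamma(0),a)\in\Omega\}.
\]

It suffices to construct the homotopy in $\mathcal P$. To see this, mollify $\gamma$ in $\R^d$ and project back to $M$. This operation fixes constants and is continuous from $W^{1,2}$ to $C^1$. As the width of the mollifier tends to $0$, it tends to the identity uniformly on compact subsets of either space. It thus converts a homotopy in $\mathcal P$ into one in $\cX$, with $u$ recovered from \eqref{closing}. If $\gamma$ is constant then so is $u$, being a periodic solution of an autonomous scalar equation.

\medskip\noindent
\textbf{Step 2: choice of a margin.} Choose $0<\delta\leq\min_Y\cc\circ F$ so small that $H-\delta$ also has no neutral closed orbit over $\overline\Omega$ of period at most $T_1$ in the given class. If this were impossible, Lemma \ref{apriori} would give a convergent sequence of such orbits with $\delta\to0$. If their periods had a positive limit point, we would obtain a neutral closed orbit of $H$ of the excluded kind. If their periods tended to $0$, the class would be trivial and the limit would be a rest point with $H_u=0$, which is also excluded.

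\medskip\noindent
\textbf{Step 3: loops of small period.} Let $(\gamma,a,T)\in\mathcal P$ have $\cc\geq\delta$ and small $T$. By \eqref{energy}, we can write $\gamma=\exp_q\zeta$, with $q=\gamma(0)$, $\zeta(0)=0$ and $\|\zeta'\|_{L^2}=O(T)$. Put $\gamma_\lambda=\exp_q(\lambda\zeta)$ for $\lambda\in[0,1]$. By \eqref{closing} and \eqref{mean}, the corresponding function $u$ is $a+O(T)$. Hence
\[
\cc(\gamma_\lambda,a,T)=-\int_0^1L(q,\lambda\zeta'/T,a)\,ds+O(T),
\]
with a constant depending only on $L$ and the metric. The main term is concave in $\lambda$. Since $\int\zeta'=0$, Jensen's inequality shows that its value at $0$ is at least its value at $1$. Therefore $\cc(\gamma_\lambda,a,T)\geq\delta-O(T)$ for all $\lambda$.

Fix $T_0>0$, smaller than all periods in the family, for which this lower bound is positive. Loops with $\cc\geq\delta$ and period $T_0$ can then be shrunk continuously to constants within $\mathcal P$, and constants do not move.

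\medskip\noindent
\textbf{Step 4: reaching the period $T_0$.} Let $\cK\subset\mathcal P$ consist of the triples in the given free homotopy class with $\cc\geq\delta$ and $T_0\leq T\leq T_1$. It is closed in $W^{1,2}\times\R\times\R_+$ by Lemma \ref{barrier}. On constant loops, $\cc$ does not depend on $T$. By homotopy extension, we may thus deform $F$ within $\cK$ so that its period over $\partial Y$ becomes $T_0$.

By Step 2 and Lemma \ref{PS}, we have $\|d_x\cc\|>\epsilon$ on $\cK\cap\{\cc=\delta\}$ for some $\epsilon>0$. A partition of unity gives a locally Lipschitz vector field $W$ in the $x$ direction, with $\|W\|\leq1$ everywhere and $d_x\cc(W)\geq\epsilon$ on that set. By \eqref{energy} and \eqref{dc}, $\partial_T\cc$ is bounded on $\cK$. For large $A$, the bounded field $-\partial_T+AW$ therefore increases $\cc$ strictly along $\cK\cap\{\cc=\delta\}$. Its trajectories stay in $\cK$ until $T=T_0$, where we stop them. This deformation fixes the family over $\partial Y$, and Step 3 completes the homotopy.
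\end{proof}

\subsection{The topology of the constant loops}

A sphere in $\cR$ can be swept out by slow admissible loops, which Lemma \ref{compress} deforms to constants. This deformation may leave $\cR$, so it does not contract the sphere in $\cR$. We use it to contract the sphere in $\cX$, as a family of constant loops, and then apply Lemma \ref{compress} again.

\begin{lemma}\label{contr}
If there is no neutral closed orbit over $\overline\Omega$, every component of $\cR$ is contractible.
\end{lemma}

\begin{proof}
Let $k\geq1$ and $Y=[0,1]^{k-1}$. Represent an element of $\pi_k(\cR,z_0)$ by a smooth map $\beta:Y\times\Sp^1\to\cR$ equal to $z_0$ on $(\partial Y\times\Sp^1)\cup(Y\times\{0\})$. Call a tangent vector $(\dot q,\dot u)$ of $M\times\R$ \emph{allowed} if $\dot u>L(q,\dot q,u)$. This is an open condition, and the zero vector is allowed at points of $\cR$. We can thus choose $T_*$ so that the vectors $\mu\,\partial_\phi\beta(y,\phi)/T_*$ are allowed for all $|\mu|\leq2$.

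Apply Lemma \ref{compress} to the loops $\beta(y,\cdot)$ with period $T_*$. We obtain admissible loops $\Gamma(y,\rho,\cdot)$ with periods $T(y,\rho)$, for $\rho\in[0,1]$, such that:
\begin{itemize}
\item $\Gamma(y,1,\cdot)=\beta(y,\cdot)$ and $T(y,1)=T_*$;
\item $\Gamma(y,0,\cdot)$ is a constant loop;
\item $\Gamma(y,\cdot,\cdot)\equiv z_0$ for $y\in\partial Y$.
\end{itemize}
Make the homotopy stationary near $\rho=0$ and $\rho=1$, and mollify it in $\rho$. We may then assume that $\Gamma$ is $C^1$ in $(\rho,\phi)$, with derivatives continuous in $y$.

Choose smooth $1$-periodic functions $\rho_*$ and $\psi_*$ as follows. The function $\rho_*$ takes values in $[0,1]$, vanishes near $0$, and equals $1$ on $[\frac14,\frac34]$. The function $\psi_*$ satisfies $|\psi_*'|\leq2$, with $\psi_*'=1$ on $[-\frac14,\frac14]$. For $\lambda\in[0,4]$, define functions $(\rho_\lambda,\psi_\lambda)$ of $s\in[0,1]$ by linear interpolation along
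\[
(1,0)\longrightarrow(1,\psi_*)\longrightarrow(\rho_*,\psi_*)\longrightarrow(\rho_*,s)\longrightarrow(0,s).
\]
For every $\lambda$ and $s$,
\begin{equation}\label{either}
\text{either}\quad\psi_\lambda'(s)=1,\qquad\text{or}\quad\rho_\lambda(s)=1\ \text{ and }\ |\psi_\lambda'(s)|\leq2.
\end{equation}

For $N>0$ and $\phi\in\Sp^1$, consider the curve
\begin{equation}\label{spiral}
s\mapsto\Gamma\big(y,\rho_\lambda(s),\phi+N\psi_\lambda(s)\big),\qquad 0\leq s\leq1.
\end{equation}
It is a closed $C^1$ curve. For $\lambda\leq2$, this holds because $\rho_\lambda$ and $\psi_\lambda$ are periodic. For $\lambda\geq2$, the function $\rho_\lambda$ vanishes near both endpoints, and there $\Gamma$ does not depend on its last argument.

Parametrize \eqref{spiral} by the time $t$ defined by $dt=N\,T(y,\rho_\lambda(s))\,ds$. Its velocity is
\[
\frac{\psi_\lambda'\,\partial_\phi\Gamma}{T}+\frac{\rho_\lambda'\,\partial_\rho\Gamma}{NT}.
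\]
By \eqref{either}, the first term lies in a compact set of allowed vectors that does not depend on $N$. The second term is $O(1/N)$. For large $N$, all the curves \eqref{spiral} therefore define elements of $\cX$.

At $\lambda=4$ the loop does not depend on $\phi$. Collapsing $\Sp^1\times\{4\}$ to the center of a disk $D^2$, we obtain a continuous map $Y\times D^2\to\cX$. Its value at $(y,\phi)\in Y\times\partial D^2$ is the constant loop at $\beta(y,\phi)$. Its values on $\partial Y\times D^2$ are constant loops at $z_0$. By Lemma \ref{compress}, these boundary values extend to a continuous map $Y\times D^2\to\cR$.

The boundary map represents $[\beta]$ up to orientation, so $[\beta]$ is trivial. Since $\cR$ is a manifold, Whitehead's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
If (1) failed, Lemma \ref{compress} with $Y$ a point would contract the given loop. In (2), the same lemma shows that $\cR\neq\emptyset$, and Lemma \ref{contr} shows that its components are contractible. It remains to find the rest point.

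Let $\bar p(q,u)$ be the minimum point of $H(q,\cdot,u)$, and let $\vartheta=du-\bar p\,dq$. This $1$-form on $M\times\R$ has no zeros. At $(q,\bar p,u)$ we have
\[
H=-\ell,\qquad H_p=0,\qquad d\ell=-H_u\,\vartheta-(H_q+H_u\bar p)\,dq.
\]
So if $\ell=0$ and $d\ell=\mu\vartheta$ at $(q,u)$, then $(q,\bar p,u)$ is a rest point with $H_u=-\mu$.

Let $D$ be the closure of a component of $\cR$. By Lemma \ref{barrier}, the set $\{\ell<0\}$ misses the graphs of $w_1$ and $w_2$. Hence $\ell=0$ on the boundary of this component. There $d\ell\neq0$, since no rest point over $\overline\Omega$ is neutral. Thus $D$ is a compact contractible manifold with boundary, and $d\ell$ is an outward conormal.

Suppose that $d\ell$ is nowhere a positive multiple of $\vartheta$ on $\partial D$. Then $(1-\lambda)d\ell-\lambda\vartheta$ has no zeros on $\partial D$ for $\lambda\in[0,1]$. The outward conormal therefore extends over $D$ without zeros. The Poincar\'e--Hopf theorem gives $\chi(D)=0$, whereas $\chi(D)=1$. Hence $d\ell=\mu\vartheta$ with $\mu>0$ at some point of $\partial D$.
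\end{proof}

\section{From local to global stability}

\subsection{Relaxation from above}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that a standard Legendrian $\Lambda_0\subset\{u_-(q)\leq u\leq b\}$ contains no relaxing point. Choose $\epsilon>0$ such that $\Lambda_{u_-+a}\subset\mathcal O_-$ for $0\leq a\leq2\epsilon$.

Since $u_-$ is a subsolution, $\varphi_H^t\Lambda_0$ stays in $\{u\geq u_-(q)\}$ for $t\geq0$. By Lemma \ref{gf}, it meets $\Lambda_{u_-+a}$ for some $a$ with $0\leq a\leq\min(T_tb-u_-)$. It does not meet $\mathcal O_-$, so $a>2\epsilon$. By \eqref{inf},
\begin{equation}\label{upper}
w=\inf_{t\geq0}T_tb\geq u_-+2\epsilon
\end{equation}
is a subsolution.

Take $w_1=u_-$, $w_2=w$ and $g=u_-+\epsilon$. By (H1), the orbit of every point of $\Lambda_g$ enters $\{u\leq g(q)-\epsilon/2\}$. So every point of $M$ has a successor in the sense of Lemma \ref{chain}, and $\Omega$ contains an admissible loop. Theorem \ref{closed} now gives (b).
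\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Use the subsolution \eqref{upper} and the same set $\Omega$. Since $H=0$ and $H_p=0$ on $\Lambda_-$, we have $\ell=0$ and $\partial_u\ell=-H_u<0$ on the graph of $u_-$. After decreasing $\epsilon$, the graph of $g=u_-+\epsilon$ lies in $\cR$.

(1) The component of $\cR$ containing this graph retracts onto a copy of $M$, so it is not contractible. Apply Theorem \ref{closed}(2).

(2) There is $A>0$ such that every curve in $M$ of speed at most $1/A$ lifts to a curve on the graph of $g$ with $\dot u>L$. Apply Theorem \ref{closed}(1).

(3) Fix $q_0\in M$ and $t\geq1$. Consider a class in $\pi_1(M,q_0)$ containing a curve of length at most $t/A$. By the choice of $A$, it contains a curve $\gamma:[0,t]\to M$ with $u_{\gamma,g(q_0)}(t)\leq g(q_0)$. Minimize $u_{\gamma,g(q_0)}(t)$ in this class. Homotopy classes are open and closed for uniform convergence, so the direct method of \cite{CCJWY} gives a minimizer that is the projection of an orbit.

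This orbit starts above $u_-$ and ends strictly below $w$. Hence it lies between these two subsolutions throughout. By Lemma \ref{apriori}, it stays in a compact set $\mathcal N$ independent of $t$ and of the class. The projections of two such orbits in different classes are, at some time, at least half the injectivity radius apart. Thus $\mathcal N$ contains exponentially many separated orbit segments of length $t$. The construction in the proof of the variational principle \cite[Theorem 8.6]{W} gives an invariant measure of positive entropy supported in $\mathcal N$.
\end{proof}

\subsection{Convergence of the solution semigroup}

\begin{proposition}\label{trap}
Let $w_1,w_2$ be subsolutions. Let $g>w_1$ be a continuous function with $T_\tau g<g$ for some $\tau>0$, and suppose that $g<w_2$ at some point. Then there is a closed orbit over $\overline\Omega$ that is not dissipative.
\end{proposition}

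\begin{proof}
Put $B=\{g<w_2\}$ and $\eta=\min(g-T_\tau g)$. For $q\in B$, let $q'$ be the initial point of a minimizer for $T_\tau g(q)$, so that $q'\rightsquigarrow q$. If $g(q')\geq w_2(q')$, then $T_\tau g(q)\geq w_2(q)>g(q)$, a contradiction. Hence $q'\in B$. Apply Lemma \ref{chain} and Theorem \ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) By monotonicity we may assume $u_0>u_-$. Suppose that $T_tu_0$ does not converge to $u_-$. We first find a subsolution $w\geq u_-$ with $w\neq u_-$.

If $\min T_tu_0$ is unbounded above, then $T_\tau u_0\geq u_0$ for some $\tau>0$. In this case take
\[
w=\inf_{t\geq0}T_tu_0=\min_{0\leq t\leq\tau}T_tu_0>u_-.
\]
Otherwise, testing \eqref{herg} on geodesics from a minimum point of $T_tu_0$ bounds $T_{t+1}u_0$. The functions $T_tu_0$ are then equi-Lipschitz for large $t$, and $w=\limsup_{t\to\infty}T_tu_0$ differs from $u_-$. For each $\eta>0$ we have $T_tu_0\leq w+\eta$ for large $t$, and hence $w\leq T_s(w+\eta)$ for all $s\geq0$. Letting $\eta\to0$ shows that $w$ is a subsolution.

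For small $\epsilon>0$, the function $g=u_-+\epsilon$ is below $w$ at some point, and $T_\tau g<g$ for large $\tau$. Proposition \ref{trap}, with $w_1=u_-$ and $w_2=w$, contradicts the hypothesis.

\medskip
(2) By (1), (H4) and monotonicity, it suffices to treat smooth $u_0\leq u_-$ with $H|_{\Lambda_{u_0}}<0$. Then $u_0$ is a subsolution for $H+c$ when $c\geq0$ is small. Hence $T_tu_0$ increases to a solution $g\leq u_-$, and $g>u_0$ by \eqref{shift}. Suppose that $g\neq u_-$.

Choose $\epsilon>0$ so that $f=u_--\epsilon$ satisfies $T_tf\to u_-$. Since $g$ is stationary, we must have $g<f$ at some point. Fix $t_1>0$ such that $T_tf>u_--\epsilon/2$ for $t\geq t_1$. For small $c>0$, \eqref{shift} gives $T_t^cf>f$ for $t\in[t_1,2t_1]$. Therefore
\[
w_2=\inf_{t\geq t_1}T^c_tf=\min_{t_1\leq t\leq2t_1}T^c_tf
\]
is a subsolution for $H+c$, with $f<w_2\leq u_-$. Also $T_1^cg<T_1g=g$. Apply Proposition \ref{trap} to $H+c$, with $w_1=u_0$. For every small $c>0$, it gives a closed orbit in $\{u\leq u_-(q)\}$ that is not dissipative. This contradicts the hypothesis.

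\medskip
(3) Fix $c$, and let $b$ be a large constant. By comparison, $T^c_t(-b)$ increases and $T^c_tb$ decreases, and both converge to solutions for $H+c$. The viscosity inequality at a minimum point shows that every solution exceeds $-b$. So the first limit is the least solution, which we call $g_c$. If it is the only solution, it attracts all continuous data by monotonicity.

By \eqref{shift}, $g_c$ is nonincreasing in $c$. Thus $c\mapsto\int_Mg_c$ is continuous outside a countable set. Let $c$ be a point of continuity, and suppose that $H+c$ has another solution $w_2$. For $c'<c$ close to $c$ we have $\int_Mg_{c'}<\int_Mw_2$, so $g_{c'}<w_2$ at some point. Moreover $g_{c'}>-b$ and $T_1^cg_{c'}<g_{c'}$. Proposition \ref{trap}, applied to $H+c$ with $w_1=-b$, gives the required closed orbit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
For smooth $g$, each value $T_tg(q)$ is the $u$-coordinate of a point of $\varphi_H^t\Lambda_g$ over $q$ \cite[Theorem 2.12]{JYZ}. Taking $g=u_-\pm\epsilon$ and using the uniformity in (H1), we see that $u_-$ is locally attracting. Choose $b$ with $\Lambda_0\subset\{|u|\leq b\}$. By Theorem \ref{main2}(2), $T_t(\pm b)\to u_-$.

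Fix $\bar q\in M$ and a smooth function $\psi\geq0$ vanishing only at $\bar q$. Lemma \ref{gf} with $f=u_--\psi$ gives points $\sigma_t=(q_t,df(q_t),u_t)\in\varphi_H^t\Lambda_0$ such that
\[
u_t-u_-(q_t)+\psi(q_t)\leq T_tb(\bar q)-u_-(\bar q)\to0.
\]
On the other hand, $u_t\geq T_t(-b)(q_t)=u_-(q_t)+o(1)$. Hence $q_t\to\bar q$, and $\sigma_t$ tends to the point of $\Lambda_-$ over $\bar q$. For large $t$ we have $\sigma_t\in\mathcal O_-$, so the point $\varphi_H^{-t}\sigma_t\in\Lambda_0$ relaxes.
\end{proof}

\section{Examples and the contact M\"obius model}

\subsection{The role of the hypotheses}

Let $\omega\in\R^2$ have rationally independent components. Let $G$ be a smooth function with bounded derivative, equal to $u(u-1)(u-2)$ on $[0,2]$, with $G'>0$ elsewhere. Note that $G'(0)=G'(2)=2$.

\begin{example}\label{ex1}
On $J^1\mathbb T^2$, the Hamiltonian $H=|p|^2+\omega\cdot p+f(u)$ generates
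\[
\dot q=\omega+2p,\qquad \dot p=-f'(u)p,\qquad \dot u=|p|^2-f(u).
\]
Suppose that $f(0)=0$, that $f'$ is bounded, that $f'>0$ on $[0,\infty)$, and that $f\leq0$ on $(-\infty,0]$. The zero section then satisfies (H1) uniformly. A closed orbit would lie in $\{u\geq0\}$ or in $\{u\leq0\}$. In either case the equations force $p\equiv0$ and $\dot q=\omega$. So there are no closed orbits.

We may choose $f$ with $f(-1)=0$ and $f(\pm\infty)=\pm\infty$. The graph $u=-1$ is then invariant and does not relax. Thus Theorem \ref{main1} does not extend to Legendrians below $\Lambda_-$. The example also shows that the perturbations in Theorem \ref{main2}(2), and the exceptional set in Theorem \ref{main2}(3), are needed.
\end{example}

\begin{example}
For $H=\omega\cdot p+G(u)$, the graphs $u=0$ and $u=2$ are both attracting, and there are no closed orbits. So (H2) cannot be dropped from Theorem \ref{main1}.
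\end{example}

\begin{example}
Both kinds of closed orbit in Theorem \ref{closed} are needed. For small $\epsilon>0$, the Hamiltonian $|p|^2+\omega\cdot p+\epsilon G(u)$ has two attracting graphs and no rest points.

Conversely, consider $H=p^2+p\sin q+\epsilon G(u/\epsilon)$, with $q\in\R/2\pi\mathbb Z$. Here $\dot p=-(\cos q+H_u)p$, and the graphs $u=0$ and $u=2\epsilon$ are attracting. We claim that there is no neutral closed orbit for small $\epsilon$. Such an orbit would lie in $\{0\leq u\leq2\epsilon\}$ and have $p\neq0$. Hence $\oint\cos q\,dt=0$, and $\cos q$ vanishes somewhere on it. In the region $|\cos q|\leq\frac12$ we have
\[
\frac{d}{dt}\Big(u-\frac12\cos q\Big)=\frac14(\dot q^2+\sin^2q)-O(\epsilon)>0.
\]
So the orbit cannot stay in this region. Being closed, it contains an arc in the region along which $\cos q$ increases by $\frac12$. Along that arc $u$ increases by at least $\frac14$, which is impossible.
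\end{example}

\subsection{The contact M\"obius model}

Outside $\{H=0\}$, a contact flow preserves the form $\alpha/H$, a fact also used in \cite{EP}. Superlinearity makes the high levels of $H$ small for this form, and every orbit in $K\cap\{H>0\}$ has to pass through them.

\begin{proof}[Proof of Theorem \ref{main4}]
The hypotheses make $H$ proper and bounded below on $\{u\leq b\}$. Along an orbit in $K$ with $H\neq0$, the function $|H|$ increases by \eqref{conf}. If it stayed bounded, the orbit would remain forever in a compact set on which $H_u<0$, and $|H|$ would grow exponentially. Hence $|H|\to\infty$. It follows that $H>0$ along the orbit, and that the orbit crosses each higher level of $H$ exactly once, transversally.

For $E>0$, let $N_E=\{H=E,\,u<b\}$. The coordinates $q$ and $P=p/E$ identify $N_E$ with an open subset of $T^*M$ on which $H(q,EP,b)<E$. By superlinearity,
\begin{equation}\label{thin}
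N_E\subset\{|P|\leq\epsilon(E)\},\qquad \epsilon(E)\to0\ \text{ as }E\to\infty.
\end{equation}
By \eqref{conf}, the form $\beta=\alpha/H$ is invariant, and $\beta(X_H)=-1$. On $N_E$ it equals $du/E-P\,dq$. For $E'>E$, the flow defines an injective map $K\cap N_E\to N_{E'}$. This map extends smoothly to a neighborhood, where it preserves $P\,dq$ up to an exact form.

\medskip
(1) The map preserves symplectic volume. Letting $E'\to\infty$ in \eqref{thin} shows that $K\cap N_E$ has measure zero in $N_E$. Since $\{H=0,\,u<b\}$ is a hypersurface, Fubini's theorem gives the claim.

\medskip
(2) Now $T^*M$ is a cylinder. By Stokes' theorem, a piecewise smooth Jordan curve in $\{|P|\leq\epsilon\}$ satisfies $|\oint P\,dq|\leq2\epsilon\operatorname{length}(M)$. Moving a curve to $N_{E'}$ and letting $E'\to\infty$, we find that $\oint P\,dq=0$ on every piecewise smooth Jordan curve in $K\cap N_E$. This has two consequences:
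\begin{enumerate}[(i)]
\item no such curve is contractible in the cylinder;
\item any two such curves have at least two common points.
\end{enumerate}
Indeed, a failure of either would give a region of positive area whose boundary has $\oint P\,dq=0$.

Let $\Lambda_0,\Lambda_1$ be the two Legendrian curves, and take $E$ larger than the values of $H$ on them. Let $\tau_i:\Lambda_i\to\R$ be the time needed to reach $N_E$, and put $\iota_i(\sigma)=\varphi_H^{\tau_i(\sigma)}\sigma$. Since $X_H$ is transverse to $\ker\alpha$, the map $\iota_i$ is an immersion. Moreover $\iota_i^*\beta=-d\tau_i$. A shortest parameter interval on which $\iota_0$ closes up gives a Jordan curve $J\subset K\cap N_E$.

We claim that both immersions take values in $J$. Otherwise, let $I$ be a component of $\iota_i^{-1}(N_E\setminus J)$. If $I$ is the whole circle, or if $\iota_i$ is not injective on $I$, then $\iota_i(I)$ contains a Jordan curve disjoint from $J$. This contradicts (ii). So $\iota_i(I)$ is an embedded open arc with endpoints on $J$. Equal endpoints again contradict (ii). If the endpoints differ, the arc and the two pieces of $J$ form two Jordan curves whose classes modulo $2$ add up to that of $J$. One of them is then contractible, which contradicts (i).

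Thus each $\iota_i$ is a covering of $J$. Since $\oint_J\beta=0$, we can write $\beta|_J=-dg$. Then $\tau_i=g\circ\iota_i+a_i$ for constants $a_i$, and
\[
\Lambda_i=\{\varphi_H^{-g(x)-a_i}x:x\in J\}.
\]
If, say, $a_0\geq a_1$, this gives $\Lambda_1=\varphi_H^{a_0-a_1}\Lambda_0$.
\end{proof}

\begin{example}
The Hamiltonian $p^2+u^2-1$ satisfies the hypotheses of Theorem \ref{main4} with $b=-\frac12$. The variable $z=u+\sqrt{-1}\,p$ solves $\dot z=1-z^2$, so every point with $u\geq-\frac12$ relaxes to the graph $u=1$. The constant graphs below $u=-1$ lie in $K$ and are carried to one another by the flow. By Theorem \ref{main4}, every other closed Legendrian curve in $\{u<-1\}$ contains a point that relaxes. For graphs, this is the phenomenon observed in \cite{JYZ}.

Integrability below the level $b$ plays no role. The half-space $\{u\geq-\frac12\}$ is forward invariant. We may therefore change $H$ arbitrarily below it, provided that $H_u<0$ there and $H\to+\infty$ as $u\to-\infty$. The exceptional closed Legendrian curves in $\{H>0\}$ still form at most a one-parameter family.

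Superlinearity cannot be omitted. For the bounded cut-off $H=a(p^2+u^2)$ of \cite{EP}, the ratio $p/H$ is conserved and $\dot u=2a'p^2-a$. If $a'$ is bounded, every orbit from a graph that is $C^1$-close to a constant below $-1$ escapes to $u=-\infty$.
\end{example}

Our proof of Theorem \ref{main4}(2) uses the topology of plane curves, and it leaves the following open.

\begin{question}
For which closed manifolds $M$ does Theorem \ref{main4}(2) remain true for standard Legendrians?
\end{question}

\begin{thebibliography}{99}

\bibitem{Be} V. Benci, Periodic solutions of Lagrangian systems on a compact manifold, \emph{J. Differential Equations} 63 (1986).

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang and J. Yan, Herglotz' variational principle and Lax--Oleinik evolution, \emph{J. Math. Pures Appl.} 141 (2020).

\bibitem{CGMS} E. Caponio, F. Giannoni, A. Masiello and S. Suhr, Connecting and closed geodesics of a Kropina metric, \emph{Adv. Nonlinear Stud.} 21 (2021).

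\bibitem{CJS} E. Caponio, M. A. Javaloyes and M. S\'anchez, Wind Finslerian structures: from Zermelo's navigation to the causality of spacetimes, \emph{Mem. Amer. Math. Soc.} 300 (2024).

\bibitem{Ch} Yu. Chekanov, Critical points of quasi-functions and generating families of Legendrian manifolds, \emph{Funct. Anal. Appl.} 30 (1996).

\bibitem{EP} M. Entov and L. Polterovich, Contact topology and non-equilibrium thermodynamics, arXiv:2101.03770.

\bibitem{F} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, lecture notes, 2008.

\bibitem{G} A. Givental, Nonlinear generalization of the Maslov index, in \emph{Theory of Singularities and its Applications}, Adv. Soviet Math. 1, 1990.

\bibitem{JYZ} L. Jin, J. Yan and K. Zhao, Variational construction of connecting orbits between Legendrian graphs, arXiv:2208.13199.

\bibitem{JYZ2} L. Jin, J. Yan and K. Zhao, On the dynamics of contact Hamiltonian systems II: Variational construction of asymptotic orbits, arXiv:2501.01279.

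\bibitem{LF} L. A. Lyusternik and A. I. Fet, Variational problems on closed manifolds, \emph{Dokl. Akad. Nauk SSSR} 81 (1951).

\bibitem{NY} P. Ni and J. Yan, A PDE formulation of Lyapunov stability for contact-type Hamilton--Jacobi equations, arXiv:2604.24329.

\bibitem{P} I. Prigogine, \emph{Time, structure and fluctuations}, Nobel lecture, 1977.

\bibitem{RWY} Y. Ruan, K. Wang and J. Yan, Lyapunov stability and uniqueness problems for Hamilton--Jacobi equations without monotonicity, arXiv:2501.08556.

\bibitem{SWY} X. Su, L. Wang and J. Yan, Weak KAM theory for general Hamilton--Jacobi equations I: the solution semigroup under proper conditions, arXiv:1408.3792.

\bibitem{V} C. Viterbo, Symplectic topology as the geometry of generating functions, \emph{Math. Ann.} 292 (1992).

\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{WWY1} K. Wang, L. Wang and J. Yan, Implicit variational principle for contact Hamiltonian systems, \emph{Nonlinearity} 30 (2017).

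\bibitem{WWY2} K. Wang, L. Wang and J. Yan, Variational principle for contact Hamiltonian systems and its applications, \emph{J. Math. Pures Appl.} 123 (2019).

\bibitem{XYZ} Y. Xu, J. Yan and K. Zhao, Dynamics of globally minimizing orbits in contact Hamiltonian systems, arXiv:2412.20658.

\end{thebibliography}

\end{document}
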